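\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The wall-crossing formula without a divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two monotone Lagrangian branes are known to have the same disk potential if their Floer cohomology is non-zero in a Liouville subdomain that avoids a Donaldson divisor and is compatible with gradings. We treat arbitrary Liouville subdomains. For tori, we prove that a wall-crossing map always intertwines the potentials, and that the corresponding branes are isomorphic in the monotone Fukaya category. No divisor and no grading hypothesis are needed. The reason is a rigidity theorem: an isolated point of the Floer support of an exact torus comes from an isomorphism of branes.

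For general Lagrangians, we show that the potentials can differ only if the even and odd Floer classes pair up with real degrees less than $1$ apart. Examples show that this bound is optimal and that the formula with no hypothesis at all is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed symplectic manifold and $L\subset X$ a monotone Lagrangian submanifold. Write $\T_L=\Hom(H_1(L,\Z),\C^*)$ for the space of rank one local systems on $L$. The \emph{disk potential} is the regular function
\[
W_L\colon \T_L\to\C,\qquad W_L(\rho)=\sum_{\mu(\beta)=2}n_\beta\,\rho(\bd\beta),
\]
where $n_\beta$ counts holomorphic disks in the class $\beta\in H_2(X,L)$ through a generic point of $L$. All our Lagrangians are closed, connected, oriented and spin, and a \emph{brane} is a pair $\bL=(L,\rho)$. As in \cite{PT}, monotone means that area is a positive multiple of the Maslov index $\mu$ on $H_2(X,L)$. We scale $\omega$ so that the two are equal; then $[\omega]=2c_1(X)$.

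Suppose that two monotone Lagrangians are exact in a Liouville domain $(U,\theta)\subset X$. The general wall-crossing formula of Pascaleff and Tonkonog \cite[Theorem~1.1]{PT} is the implication
\begin{equation}\label{eq:wc}
HF_U(\bL_1,\bL_2)\neq0\quad\Longrightarrow\quad W_{L_1}(\rho_1)=W_{L_2}(\rho_2),
\end{equation}
with Floer cohomology computed in $U$ and potentials computed in $X$. They assume that $U$ is a Liouville subdomain of the complement of a smooth symplectic divisor dual to $dc_1(X)$, that $c_1(U)=0$, and that both maps $H_1(L_i)\to H_1(X)$ vanish. They also impose one of several conditions which make the gradings compatible. The principal use of \eqref{eq:wc} is for tori whose Floer cohomology is supported on the graph of a birational map. Our main theorem shows that in this situation all of these assumptions can be dropped.

\begin{theorem}[Wall-crossing formula for tori]\label{th:tori}
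Let $U$ be a Liouville domain and $\bL_i=(L_i,\rho_i)$, $i=1,2$, exact branes in $U$, where $L_1$ is a torus. Suppose that $\rho_1$ is an isolated point of the set
\begin{equation}\label{eq:fibre}
\{\rho\in\T_{L_1}\mid HF_U((L_1,\rho),\bL_2)\neq0\}.
\end{equation}
Let $U\subset X$ be any symplectic embedding under which $L_2$ is monotone. Then $L_1$ is monotone as well, and
\[
W_{L_1}(\rho_1)=W_{L_2}(\rho_2).
\]
Moreover, $\bL_1$ and $\bL_2$ are isomorphic up to shift in the monotone Fukaya category of $X$.
\end{theorem}

Here \emph{isomorphic up to shift} means that there are mutually inverse Floer classes between the two branes, both even or both odd.

\begin{corollary}\label{cor:birational}
Let $L_1,L_2\subset U$ be exact tori, and $U\subset X$ a symplectic embedding under which $L_2$ is monotone. Let $\cZ\subset\T_{L_1}\times\T_{L_2}$ be the set of pairs for which $HF_U(\bL_1,\bL_2)\ne0$.
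\begin{enumerate}
\item If an irreducible component of $\cZ$ is the closure of the graph of a birational map $\phi\colon\T_{L_1}\dashrightarrow\T_{L_2}$, then $W_{L_1}=W_{L_2}\circ\phi$.
\item Every pair $(\rho_1,\rho_2)$ as in Theorem~\ref{th:tori} lies on such a component.
\end{enumerate}
\end{corollary}

We then consider arbitrary Lagrangians and arbitrary points of the support. The implication \eqref{eq:wc} can fail, but only in a restricted way. If one of the maps $H_1(L_i,\R)\to H_1(X,\R)$ vanishes, as it does when $X$ is Fano, the embedding gives $HF_U(\bL_1,\bL_2)$ a grading by real numbers (Section~\ref{sec:gradings}). This grading coexists with the parity coming from orientations, and need not determine it.

\begin{theorem}[The obstruction to wall-crossing]\label{th:matching}
Let $U\subset X$ be a symplectically embedded Liouville domain, and let $\bL_1,\bL_2$ be exact in $U$ and monotone in $X$. Assume that one of the maps $H_1(L_i,\R)\to H_1(X,\R)$ vanishes. If $W_{L_1}(\rho_1)\ne W_{L_2}(\rho_2)$, then the even and odd parts of $HF_U(\bL_1,\bL_2)$ have the same dimension $r$. If $a_1\le\dots\le a_r$ and $b_1\le\dots\le b_r$ are their degrees, listed with multiplicity, then
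\[
|a_j-b_j|<1\qquad\text{for all }j.
\]
\end{theorem}

The following conditions are easier to check. Define the \emph{relative area} of $\beta\in H_2(X,U;\Z)$ by
\[
e(\beta)=\int_\beta\omega-\int_{\bd\beta}\theta .
\]

\begin{theorem}[General wall-crossing formula]\label{th:general}
Let $U\subset X$ be a symplectically embedded Liouville domain, and let $\bL_1,\bL_2$ be exact in $U$ and monotone in $X$. Then \eqref{eq:wc} holds in each of the following cases:
\begin{enumerate}
\item $e$ takes values in $2\Z$;
\item the map $H_1(L_1,\Z)\oplus H_1(L_2,\Z)\to H_1(U,\Z)$ is onto, and one of the maps $H_1(L_i,\R)\to H_1(X,\R)$ vanishes;
\item $\bL_1$ and $\bL_2$ are isomorphic up to shift in the Fukaya category of $U$.
\end{enumerate}
In the last case they are also isomorphic up to shift in the monotone Fukaya category of $X$.
\end{theorem}

One would like \eqref{eq:wc} to hold with no hypothesis. It does not, and the next theorem shows that neither Theorem~\ref{th:tori} nor Theorem~\ref{th:matching} can be relaxed in the obvious ways.

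\begin{theorem}[Sharpness]\label{th:sharp}
\leavevmode
\begin{enumerate}
\item For every $n\geq1$ and $\delta\in[0,1)$, there are toric branes, exact in a Liouville domain $U\subset(\C P^1)^n$ and monotone in $(\C P^1)^n$, for which \eqref{eq:wc} fails, the set \eqref{eq:fibre} is a curve, and $|a_1-b_1|=\delta$.
\item For every $n\ge1$ and $d\geq2$, there is such an example in which $U$ is a Liouville subdomain of the complement of a smooth divisor dual to $dc_1$. The divisor is connected if $n\ge2$.
\item Theorem~\ref{th:tori} is false if the torus $L_1$ is replaced by a $2$-sphere.
\item There are tori in $\C P^1\times\C P^1$ to which Corollary~\ref{cor:birational}(1) applies, but for which \eqref{eq:wc} fails at other points of $\cZ$.
\end{enumerate}
\end{theorem}

\subsection{Remarks on the theorems}

\begin{remark}
Theorem~\ref{th:general} contains \cite[Theorem~1.1]{PT}, except for the case $d=2$ of its first alternative; see Remark~\ref{rem:compare}. That case is incorrect as stated, by Theorem~\ref{th:sharp}(2). The applications in \cite{PT} use the other cases and are not affected. We refer throughout to the arXiv version of \cite{PT}.
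\end{remark}

\begin{remark}
Theorem~\ref{th:sharp}(4) shows that Theorem~\ref{th:tori} does not follow from any criterion which, like those of \cite{PT}, gives \eqref{eq:wc} for all local systems at once.
\end{remark}

\subsection{Context: wall-crossing}

The change of the potential between Clifford and Chekanov tori was studied by Auroux \cite{Au}. Seidel \cite[Section~11]{Se13} recovered the coordinate change from their exact Floer cohomology, and this led to \cite{PT}. Tonkonog \cite{To1} gave a second proof of \eqref{eq:wc} through the Borman--Sheridan class, again using a divisor and compatible gradings. In \cite{To2} he introduced monotone Liouville subdomains, a notion close to condition (1) of Theorem~\ref{th:general}. Our proof in that case is the argument of \cite{PT}, with relative area in place of intersection number. The corresponding spectral sequence from $HF_U$ to Floer cohomology in $X$ also appears in \cite{Sm}.

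Chanda \cite{Ch} proved that local higher mutations preserve the potential, and also the Floer cohomology with a Lagrangian that avoids the mutation region. He assumes a suitable divisor, and allows Lagrangians other than tori. For tori, Theorem~\ref{th:tori} applies to any wall-crossing, however it arises. When $X$ is simply connected, the isomorphism it provides identifies the Floer cohomologies with every object of the monotone Fukaya category.

\subsection{Context: point-like objects}

The rigidity theorem behind Theorem~\ref{th:tori} rests on the absence of endomorphisms of negative degree. This idea is used in the recognition of skyscraper sheaves by Bondal and Orlov \cite{BO}, and in the work of Fukaya, Seidel and Smith \cite{FSS} and Nadler \cite{Na} on cotangent bundles. When a mirror equivalence is available, it yields birational maps between the charts of Lagrangian tori; see for instance \cite{KSW}. We apply it without a mirror, to the Floer complex over the local ring of $\T_{L_1}$.

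\subsection{Outline of the paper}

Section~\ref{sec:floer} filters Floer theory in $X$ by relative area and constructs the real grading. Section~\ref{sec:rigidity} proves the rigidity theorem. Section~\ref{sec:proofs} proves the wall-crossing formulas, and Section~\ref{sec:examples} contains the examples.

\section{Relative area and curvature}\label{sec:floer}

We use Floer theory for closed exact Lagrangians as in \cite{Se08}, and for monotone Lagrangians as in \cite{Oh} and \cite[Section~2]{Sh}. Unless stated otherwise, Floer groups are graded by parity only.

\subsection{Floer data}

Choose a collar $(1-\epsilon,1]\times\bd U\subset U$ disjoint from the $L_i$, with Liouville coordinate $r$. We require all almost complex structures to satisfy $\theta\circ J=dr$ on the collar. We require all Hamiltonian terms to be supported in $U$, away from the collar. No Floer solution, non-constant disk or non-constant sphere lies entirely in the collar, so generic data of this kind are regular in the usual sense.

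The generators of the Floer complexes are then Hamiltonian chords in $U$. The differential, the product and the unit count maps $u\colon\Sigma\to X$, where $\Sigma$ is a disk with one outgoing and at most two incoming boundary punctures. After adding its limiting chords, $u$ has a class in $H_2(X,U)$, and hence a relative area $e(u)$. The next lemma is a form of the integrated maximum principle \cite[Lemma~7.2]{AS}.

\begin{lemma}\label{lem:positive}
Every solution $u$ satisfies $e(u)\geq0$, with equality if and only if $u$ lies in $U$.
\end{lemma}

\begin{proof}
If $u$ lies in $U$, then $e(u)=0$ by Stokes' theorem. Otherwise choose a regular value $c\in(1-\epsilon,1)$ of $r\circ u$. Let $\Sigma'\subset\Sigma$ be the preimage of the union of $\{r\geq c\}$ and $X\setminus U$. This is a compact surface with non-empty boundary, disjoint from $\bd\Sigma$, on which $u$ is holomorphic. Stokes' theorem on $\Sigma\setminus\Sigma'$ gives
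\[
e(u)=\int_{\Sigma'}u^*\omega-\int_{\bd\Sigma'}u^*\theta .
\]
The first integral is positive, since $du\neq0$ along $\bd\Sigma'$. If $\xi$ is a positive tangent vector to $\bd\Sigma'$, then $j\xi$ points into $\Sigma'$. Hence $\theta(du\,\xi)=-dr(du\,j\xi)\le0$, and $e(u)>0$.
\end{proof}

\subsection{The curvature equation}

Suppose that both $L_i$ are monotone in $X$. For $e\geq0$, let $\dd_e$ be the odd endomorphism of $CF(\bL_1,\bL_2)$ that counts strips of index $1$ and relative area $e$. By exactness in $U$, the energy of a strip is determined by its ends and its relative area. So there are finitely many such strips with bounded $e$. By Lemma~\ref{lem:positive}, $\dd_0$ is the differential computing $HF_U(\bL_1,\bL_2)$.

The ends of the moduli space of strips of index $2$ are broken strips, and trivial strips with a Maslov index $2$ disk attached \cite{Oh,Sh}. Relative area is additive in these limits. It is $0$ for a trivial strip, and $2$ for such a disk because $L_i$ is exact. Separating the ends by relative area gives
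\begin{equation}\label{eq:curvature}
\sum_{e+e'=s}\dd_{e'}\dd_e=
\begin{cases}
\big(W_{L_2}(\rho_2)-W_{L_1}(\rho_1)\big)\Id,&s=2,\\
0,&s\ne2.
\end{cases}
\end{equation}

\subsection{Real gradings}\label{sec:gradings}

The following is a real-valued version of the gradings of \cite{Se00} and \cite[Section~2.1]{PT}. In this subsection we assume only that $L_2$ is monotone, so that $[\omega]=2c_1(X)$.

Let $\pi\colon\cG\to X$ be the bundle of Lagrangian planes. Give $(\det_\C TX)^{\otimes2}$ a unitary connection with Chern form $\omega$, and normalise its connection form to have integral $1$ over a circle fibre. Let $\kappa$ be the pullback of this form to $\cG$ under the map $\det^2$. Then $d\kappa=-\pi^*\omega$. For a map $u$ from a compact oriented surface to $X$, with a lift $\lambda$ of its boundary to $\cG$, the Maslov index is
\begin{equation}\label{eq:maslov}
\mu(u,\lambda)=\int_\lambda\kappa+\int u^*\omega .
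\end{equation}
This follows from Stokes' theorem after trivialising the line bundle over the surface. We are free to add to $\kappa$ the pullback of a closed form on $X$.

Over $U$, the form $\sigma=\kappa+\pi^*\theta$ is closed. If $u$ has boundary in $U$, then \eqref{eq:maslov} becomes
\begin{equation}\label{eq:maslovU}
\mu(u,\lambda)=\int_\lambda\sigma+e(u).
\end{equation}
For an exact Lagrangian $L\subset U$, let $\sigma_L$ be the pullback of $\sigma$ under the map $p\mapsto T_pL$. We call $L$ \emph{graded} if $\sigma_L=d\varphi_L$ for a chosen function $\varphi_L$.

\begin{lemma}\label{lem:graded}
A graded Lagrangian is monotone in $X$. The form $\kappa$ can be chosen so that $L_2$ is graded. If both $L_i$ are monotone and one of the maps $H_1(L_i,\R)\to H_1(X,\R)$ vanishes, then $\kappa$ can be chosen so that both are graded.
\end{lemma}

\begin{proof}
By \eqref{eq:maslovU} and exactness, $\mu(\beta)-\omega(\beta)=\int_{\bd\beta}\sigma_L$ for $\beta\in H_2(X,L)$. So $L$ is monotone if and only if $[\sigma_L]$ vanishes on the kernel of $H_1(L)\to H_1(X)$. Equivalently, $[\sigma_L]$ is restricted from $H^1(X,\R)$. This gives the first claim, and it shows that we can cancel $[\sigma_L]$ for any one monotone $L$ by changing $\kappa$. If $L$ is monotone and $H_1(L,\R)\to H_1(X,\R)$ vanishes, then $[\sigma_L]=0$ for every choice of $\kappa$.
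\end{proof}

Let $x$ be a generator of $CF(\bL,\bL')$. Choose a path $\lambda_x$ of oriented Lagrangian planes along $x$, from $T_{x(0)}L$ to $T_{x(1)}L'$. Index theory \cite[Section~11]{Se08} assigns to this choice an integer $i(x,\lambda_x)$, whose reduction mod $2$ is the parity of $x$. For a map $u$ with output $x_0$ and inputs $x_1,\dots,x_k$, one has
\begin{equation}\label{eq:index0}
\ind u=i(x_0,\lambda_{x_0})-\sum_{j=1}^k i(x_j,\lambda_{x_j})+\mu(u,\lambda).
\end{equation}
Here the loop $\lambda$ consists of the tangent planes to the Lagrangians, the input paths, and the output path run backwards. For graded $L$ and $L'$, define
\begin{equation}\label{eq:degree}
\deg x=i(x,\lambda_x)+\varphi_{L'}(x(1))-\varphi_L(x(0))-\int_{\lambda_x}\sigma\ \in\R .
\end{equation}
Changing $\lambda_x$ by a loop changes $i(x,\lambda_x)$ and $\int_{\lambda_x}\sigma$ by the same amount, so $\deg x$ is well defined. Substitute \eqref{eq:maslovU} into \eqref{eq:index0} and integrate $\sigma_L=d\varphi_L$ along each boundary arc. This gives
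\begin{equation}\label{eq:index}
\ind u=\deg x_0-\sum_{j=1}^k\deg x_j+e(u).
\end{equation}

Thus for graded Lagrangians $\dd_e$ has degree $1-e$. The parts of relative area $e$ of the product and of the unit have degree $-e$. Only finitely many values of $e$ occur, and summing over them gives the usual monotone operations in $X$. The parts with $e=0$ are the operations in $U$. In particular $HF_U$ is graded by $\R\times\Z/2$, compatibly with products and continuation maps. \emph{Homogeneous} will always refer to both gradings.

We need two standard facts about exact Floer theory \cite[Section~12]{Se08}. First,
\begin{equation}\label{eq:pss}
HF_U((L,\rho),(L,\rho'))\cong H^*(L,\Hom(\rho,\rho')),
\end{equation}
also for local systems over a commutative ring. For graded $L$ this identifies $\deg$ with the cohomological degree, as one sees by using a small Morse function as Hamiltonian. When $\rho=\rho'$, the unit spans the part of degree $0$. Second, the product
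\begin{equation}\label{eq:duality}
HF_U(\bL',\bL)\otimes HF_U(\bL,\bL')\to HF_U(\bL,\bL)\cong H^*(L),
\end{equation}
followed by integration over $L$, is a perfect pairing.

The last lemma of this section is what allows us to make no assumption on the Maslov class of $L_1$.

\begin{lemma}\label{lem:flow}
Let $L_2$ be graded, and put $m=[\sigma_{L_1}]\in H^1(L_1,\R)$. Then the dimension of $HF_U((L_1,\rho_1\exp(tm)),\bL_2)$ is independent of $t\in\R$.
\end{lemma}

\begin{proof}
Define $\deg$ by \eqref{eq:degree} with $\varphi_{L_1}=0$. Let $u$ be a strip of index $1$ in $U$, and let $\bd_1u$ be its boundary arc on $L_1$. The derivation of \eqref{eq:index} now gives
\[
\int_{\bd_1u}\sigma_{L_1}=1-\deg x_0+\deg x_1 .
\]
Twisting $\rho_1$ by the closed form $t\sigma_{L_1}$ multiplies the weight of $u$ by $\exp(\pm t\int_{\bd_1u}\sigma_{L_1})$, with a sign independent of $u$. So the twisted differential is a non-zero multiple of a conjugate of $\dd_0$, namely the conjugate by the diagonal matrix $x\mapsto\exp(\mp t\deg x)\,x$.
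\end{proof}

\section{Rigidity of exact tori}\label{sec:rigidity}

This section takes place inside $U$. It uses the ambient manifold only through the closed form $\sigma$.

\begin{theorem}[Rigidity]\label{th:rigidity}
Let $\bL_1,\bL_2$ be exact branes in $U$, where $L_1$ is an $n$-torus and $L_2$ is graded. If $\rho_1$ is an isolated point of \eqref{eq:fibre}, then $L_1$ can be graded, and $\bL_1,\bL_2$ are isomorphic up to shift in the Fukaya category of $U$.
\end{theorem}

By Lemma~\ref{lem:flow}, the curve $t\mapsto\rho_1\exp(tm)$ lies in \eqref{eq:fibre}. It must be constant, so $m=0$. We fix a grading of $L_1$ for the rest of the section.

\subsection{Floer complexes over the local ring}

Write $P=\bL_1$ and $E=\bL_2$. Let $R$ be the local ring of $\T_{L_1}$ at $\rho_1$. It is regular of dimension $n$, with residue field $\C$. Let $\cL$ denote $L_1$ with the tautological rank one local system of $R$-modules. For $Y\in\{P,E\}$, put
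\[
\Phi(Y)=CF_U(\cL,Y).
\]
This is a finite complex of free $R$-modules, and $\Phi(Y)\otimes_R\C=CF_U(P,Y)$. Its differential is odd and has degree $1$. So it is a direct sum of shifts of ordinary $\Z$-graded complexes, and the usual homological algebra applies.

Write $[A,B]$ for the graded space of homotopy classes of $R$-linear chain maps from $A$ to $B$. The Floer product is $R$-linear and associative up to $R$-linear homotopy. With the usual signs, it therefore defines maps
\[
\Phi\colon HF_U(Y,Y')\to[\Phi(Y),\Phi(Y')]
\]
that preserve degree, parity and composition.

Put $K=\Phi(P)$ and $M=\Phi(E)$. By \eqref{eq:pss}, $K$ is homotopy equivalent to the cochain complex of the torus with coefficients in the tautological system. This is the Koszul complex of a regular system of parameters of $R$. Hence $K$ is quasi-isomorphic to $\C$ placed in degree $n$, and $K^\vee=\Hom_R(K,R)$ is quasi-isomorphic to $\C$ placed in degree $0$.

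\begin{lemma}\label{lem:ff}
The map $\Phi$ is bijective on $HF_U(P,P)$, on $HF_U(P,E)$ and on $HF_U(E,P)$.
\end{lemma}

\begin{proof}
Let $f\in HF_U(P,Y)$. Reduce $\Phi(f)$ modulo the maximal ideal and apply it to the unit in $H(K\otimes\C)=HF_U(P,P)$. The result is $f$, so $\Phi$ is injective on $HF_U(P,Y)$. Also
\[
[K,\Phi(Y)]=H(K^\vee\otimes\Phi(Y))\cong H(\C\otimes\Phi(Y))=HF_U(P,Y).
\]
The source and target have the same finite dimension, which proves the first two claims.

Now let $g\in HF_U(E,P)$ satisfy $\Phi(g)=0$. For every $f\in HF_U(P,E)$ we have $\Phi(gf)=0$, hence $gf=0$ by the first claim. By \eqref{eq:duality}, $g=0$. Finally, up to shift,
\[
[M,K]=H(M^\vee\otimes K)\cong H(M^\vee\otimes\C).
\]
This is the dual of $HF_U(P,E)$, which has the same dimension as $HF_U(E,P)$.
\end{proof}

\subsection{Proof of rigidity}

\begin{proof}[Proof of Theorem~\ref{th:rigidity}]
A finite free complex over a local ring is acyclic if and only if its reduction to the residue field is acyclic. So \eqref{eq:fibre} is the support of the Floer cohomology with coefficients in $\C[\T_{L_1}]$. Since $\rho_1$ is an isolated point of it, $H(M)$ is a non-zero $R$-module of finite length.

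Let $a$ be the lowest and $b$ the highest degree in which $H(M)$ is non-zero. By Nakayama's lemma there is a surjection $H^b(M)\to\C$. Since $H^a(M)$ has finite length, there is an injection $\C\to H^a(M)$. We may take both to be homogeneous. Combining them with the truncation maps gives morphisms in the derived category
\[
M\to H^b(M)[-b]\to\C[-b],\qquad\qquad \C[-a]\to H^a(M)[-a]\to M .
\]
The complexes $M$ and $K$ are finite and free, and $K\simeq\C[-n]$. So these morphisms are represented by chain maps $\alpha\colon M\to K$ and $\beta\colon K\to M$, of degrees $n-b$ and $a-n$. On cohomology, $\beta\alpha$ is the non-zero map $H^b(M)\to\C\to H^a(M)$.

By Lemma~\ref{lem:ff}, $\alpha=\Phi(g)$ and $\beta=\Phi(f)$ for homogeneous classes $g\in HF_U(E,P)$ and $f\in HF_U(P,E)$. Then $fg$ is a non-zero element of degree $a-b\le0$ in $HF_U(E,E)\cong H^*(L_2)$. It follows that $a=b$ and that $fg$ is a multiple of the unit. Rescale $f$ so that $fg=1$. Now $gf$ is a non-zero idempotent of degree $0$ in $HF_U(P,P)$, so $gf=1$.
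\end{proof}

\section{Proof of the wall-crossing formulas}\label{sec:proofs}

\subsection{Pairing even and odd classes}

\begin{lemma}\label{lem:matching}
Let $C$ be a finite-dimensional vector space graded by $\R\times\Z/2$. Let $\dd=\sum_{e\ge0}\dd_e$, where $\dd_e$ is odd of degree $1-e$, and suppose that $\dd^2=w\Id$ with $w\neq0$. Then the even and odd parts of $H(C,\dd_0)$ have the same dimension, and their ordered degrees satisfy $|a_j-b_j|<1$.
\end{lemma}

\begin{proof}
The degree $2$ part of the equation for $\dd^2$ is $\dd_0^2=0$. We argue by induction on $\dim C$.

Suppose that $y=\dd_0x\neq0$ for some homogeneous $x$. The subspace $N=\langle x,\dd x\rangle$ is preserved by $\dd$. Choose a graded complement $C'$ to $\langle x,y\rangle$. The vector $\dd x-y$ has the parity of $y$ and lower degree, so it lies in $C'$. Hence $C=N\oplus C'$, and the projection to $C'$ along $N$ differs from the graded projection by a map that lowers degree.

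It follows that the operator induced by $\dd$ on $C/N\cong C'$ satisfies the hypotheses of the lemma. Its part of degree $1$ is the differential induced by $\dd_0$ on $C/\langle x,y\rangle$. The subcomplex $\langle x,y\rangle$ is acyclic, so the cohomology is unchanged, and the induction hypothesis applies.

It remains to treat the case $\dd_0=0$. The map $\dd$ is an odd isomorphism, so the two parts have the same dimension. The span of the even vectors of degree at most $a_j$ has dimension at least $j$. The map $\dd$ embeds it in the span of the odd vectors of degree less than $a_j+1$. Thus $b_j<a_j+1$, and by symmetry $a_j<b_j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:matching}]
By Lemma~\ref{lem:graded} we may grade both Lagrangians. By \eqref{eq:curvature} and \eqref{eq:index}, Lemma~\ref{lem:matching} applies to $CF(\bL_1,\bL_2)$ with $w=W_{L_2}(\rho_2)-W_{L_1}(\rho_1)$.
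\end{proof}

The proof uses only that both Lagrangians are graded. We record the consequence that we need.

\begin{corollary}\label{cor:odd}
Suppose that $L_1,L_2$ are graded and $HF_U(\bL_1,\bL_2)\ne0$. If the degrees of any even and any odd homogeneous class differ by an odd integer, then $W_{L_1}(\rho_1)=W_{L_2}(\rho_2)$.\qed
\end{corollary}

\subsection{Topological conditions}

\begin{proof}[Proof of Theorem~\ref{th:general}, cases (1) and (2)]
In case (1) we have $\dd_e=0$ for $0<e<2$. So \eqref{eq:curvature} gives
\[
\dd_0\dd_2+\dd_2\dd_0=\big(W_{L_2}(\rho_2)-W_{L_1}(\rho_1)\big)\Id .
\]
This scalar therefore acts as zero on $HF_U(\bL_1,\bL_2)$, and \eqref{eq:wc} follows.

In case (2), grade both Lagrangians by Lemma~\ref{lem:graded}. Given generators $x$ and $y$, join their endpoints by paths in $L_1$ and $L_2$ to form a loop. By surjectivity, the paths can be chosen so that this loop bounds a surface in $U$. Lift the loop using $\lambda_x$, $\lambda_y$ and the $TL_i$. The lift is a loop of oriented planes, so its Maslov index is even. By \eqref{eq:maslovU} and \eqref{eq:degree}, this index equals
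\[
\pm\Big(\big(\deg x-i(x,\lambda_x)\big)-\big(\deg y-i(y,\lambda_y)\big)\Big).
\]
Hence generators of opposite parity have degrees differing by an odd integer, and Corollary~\ref{cor:odd} applies.
\end{proof}

\begin{remark}\label{rem:compare}
In the setting of \cite[Theorem~1.1]{PT}, with a divisor $D$ dual to $dc_1(X)$, Stokes' theorem gives $e(\beta)=\frac2d\,\beta\cdot D$; see \cite[Section~2.2]{PT}. This is even if $d=1$. In general, $\beta\cdot D$ is the Chern number of $K_X^{-d}$ on $\beta$ relative to the natural trivialisation over $U$. If that trivialisation is homotopic to a $d$th power, then $d$ divides $\beta\cdot D$. So the case $d=1$ and alternative (3) of that theorem fall under our case (1). Its alternative (2) falls under our case (2).
\end{remark}

\subsection{Isomorphic branes}

The next proposition includes case (3) of Theorem~\ref{th:general}, and its last assertion.

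\begin{proposition}\label{prop:iso}
Let $\bL_1,\bL_2$ be exact branes which are isomorphic up to shift in the Fukaya category of $U$. Suppose that $L_2$ is monotone in $X$. Then $L_1$ is monotone, $W_{L_1}(\rho_1)=W_{L_2}(\rho_2)$, and the branes are isomorphic up to shift in the monotone Fukaya category of $X$.
\end{proposition}

\begin{proof}
\emph{Gradings.} Choose $\kappa$ so that $L_2$ is graded, and let $m=[\sigma_{L_1}]$. By the isomorphism and \eqref{eq:pss}, the group in Lemma~\ref{lem:flow} is the cohomology of $L_1$ with coefficients in the local system $\exp(-tm)$. Suppose that $m\neq0$, and let $t\neq0$ be small. Then $H^0$ vanishes, and by semicontinuity no other Betti number is larger than at $t=0$. This contradicts Lemma~\ref{lem:flow}. So $L_1$ can be graded, and it is monotone by Lemma~\ref{lem:graded}.

\emph{Potentials.} Let $f\in HF_U(\bL_1,\bL_2)$ and $g\in HF_U(\bL_2,\bL_1)$ be mutually inverse and of pure parity. Take the degree $0$ part of $gf=1$. It shows that some components $f_s$ and $g_{-s}$ have a product $g_{-s}f_s$ that is a non-zero multiple of the unit. After rescaling, $g_{-s}f_s=1$. Then $f_sg_{-s}$ is a non-zero idempotent of degree $0$, hence the unit. So we may assume that $f$ and $g$ are homogeneous.

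Add a constant to $\varphi_{L_1}$, and shift $\bL_1$ if necessary, so that $f$ and $g$ are even of degree $0$. All four groups $HF_U(\bL_i,\bL_j)$ are now isomorphic to $H^*(L_1)$, with its usual degree and parity. Corollary~\ref{cor:odd} gives the equality of potentials. In particular $\dd=\sum\dd_e$ squares to zero on all four complexes.

\emph{The isomorphism in $X$.} We claim that, in any of these complexes:
\begin{itemize}
\item[(a)] an odd $\dd$-cocycle with all components of degree less than $1$ is $\dd y$, for an even $y$ with all components of negative degree;
\item[(b)] an even $\dd$-cocycle with all components of negative degree is $\dd$-exact.
\end{itemize}
In both cases the top degree component is a $\dd_0$-cocycle, in a degree and parity where $HF_U$ vanishes. So it equals $\dd_0y'$ for a homogeneous $y'$. Subtracting $\dd y'$ lowers the top degree. There are finitely many degrees, so the claims follow by induction.

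Let $f_0$ be a homogeneous $\dd_0$-cocycle representing $f$. Applying (a) to $\dd f_0$ gives a $\dd$-cocycle $\tilde f=f_0-y$, where $y$ has components of negative degree. Define $\tilde g$ in the same way. Let $z$ be the product $\tilde g\tilde f$ minus the unit, both computed in $X$. This is an even $\dd$-cocycle.

By \eqref{eq:index}, $z$ has no components of positive degree. Its degree $0$ component is the same expression formed in $U$ from $g_0$ and $f_0$. That component is therefore $\dd_0y'$ with $\deg y'=-1$. By (b), $z-\dd y'$ is exact, and hence so is $z$. Thus $[\tilde g][\tilde f]=1$ in Floer cohomology in $X$. The same argument gives $[\tilde f][\tilde g]=1$.
\end{proof}

\subsection{Tori}

\begin{proof}[Proof of Theorem~\ref{th:tori}]
Grade $L_2$ using Lemma~\ref{lem:graded}. Then apply Theorem~\ref{th:rigidity}, followed by Proposition~\ref{prop:iso}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:birational}]
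The set $\cZ$ is Zariski closed, by semicontinuity. A general point of the component in (1) lies on no other component, so it is isolated in its fibre of $\cZ\to\T_{L_2}$. By Theorem~\ref{th:tori}, $W_{L_1}=W_{L_2}\circ\phi$ on a dense set, and hence identically.

For (2), Theorem~\ref{th:rigidity} gives $HF_U(\bL_1,\bL_2)\cong H^*(T^n)$, after a shift. Consider the Floer complex over the local ring of $\T_{L_1}\times\T_{L_2}$ at $(\rho_1,\rho_2)$. It is homotopy equivalent to a minimal free complex $F^0\to F^1\to\cdots$, where $F^0$ has rank $1$ and $F^1$ has rank $n$. The first map vanishes on a locus through our point that is cut out by $n$ equations, and this locus lies in $\cZ$. So the point lies on a component $Z$ of $\cZ$ with $\dim Z\geq n$.

By semicontinuity of fibre dimension, the points of $Z$ that are isolated in their fibre of $\cZ\to\T_{L_2}$ form a non-empty open set $Z^\circ$. At each point of $Z^\circ$ the two branes are isomorphic up to shift. A non-trivial rank one local system on a torus has no cohomology. So by \eqref{eq:pss}, both projections are injective on $Z^\circ$. Since $\dim Z\ge n$, they are dominant, and therefore birational.
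\end{proof}

\section{Examples}\label{sec:examples}

We now prove Theorem~\ref{th:sharp}. Each copy of $\C P^1$ is a round sphere of area $4$. A great circle is then monotone, with potential $\rho+\rho^{-1}$ for the standard spin structure \cite{CO}.

\subsection{Two great circles}

Fix $s\in(0,1]$. Take great circles $C_1,C_2$ that cut the sphere into lunes of areas $s,2-s,s,2-s$, and choose a point in each lune. The complement of these points has a primitive $\theta$ of $\omega$ with the following form near the point in a lune of area $A$, in Darboux polar coordinates:
\[
\theta=(\pi\varrho^2-A)\,\frac{d\vartheta}{2\pi}.
\]
Such a primitive exists because the four areas add up to the total area. Removing small disks around the four points gives a Liouville domain $U_s$. The integral of $\theta$ around the boundary of each lune is zero. So both circles are exact, and the relative area of a lune is its area.

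The two intersection points $x,y$ have opposite parity. The lunes are strips of index $1$, and adjacent lunes go in opposite directions. By \eqref{eq:index} we may label the points so that $\deg x-\deg y=1-s$. The same formula shows that every strip of index $1$ has relative area $s$ or $2-s$. Hence $\dd_0=0$, and
\[
HF_{U_s}((C_1,\rho_1),(C_2,\rho_2))=\langle x,y\rangle\qquad\text{for all }\rho_1,\rho_2 .
\]
The potentials are not constant, so \eqref{eq:wc} fails.

For $n\ge2$, put $L_i=C_i\times T^{n-1}\subset(\C P^1)^n$, where $T^{n-1}$ is the product of equators. Let $U$ be the product of $U_s$ with Liouville annuli around the equators, with corners rounded. By the K\"unneth formula, $HF_U(\bL_1,\bL_2)$ is $\langle x,y\rangle\otimes H^*(T^{n-1})$ if the local systems agree on $T^{n-1}$, and is zero otherwise. So \eqref{eq:fibre} is a copy of $\C^*$, along which $W_{L_1}$ is not constant. The lowest even degree and the lowest odd degree differ by $1-s$. Taking $s=1-\delta$ proves part (1).

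For part (2), take $s=2/d$. Going around the sphere, place $1,d-1,1,d-1$ points in the four removed disks. Pull these points back to $(\C P^1)^n$, and add the pullbacks of the poles of the other factors with multiplicity $d$. The result is a divisor $D_0$ in the very ample system $|-dK_X|$. It is disjoint from $U$, and checking on each factor gives $e(\beta)=\frac2d\,\beta\cdot D_0$ for all $\beta\in H_2(X,U)$.

By Bertini's theorem, a general nearby member $D$ of the system is smooth, and it is connected if $n\ge2$. It is still disjoint from $U$, with the same intersection numbers. The Liouville form of $X\setminus D$ has period $\omega(\beta)-\frac2d\,\beta\cdot D$ on $\bd\beta$, and so does $\theta$. Every loop in $U$ is such a boundary, so the two forms differ on $U$ by an exact form. This proves part (2).

\begin{remark}
For $d=2$ the example satisfies the hypotheses of \cite[Theorem~1.1(1)]{PT}. The generators $x$ and $y$ have equal degrees and opposite parities. The proof of \cite[Lemma~2.13(2)]{PT} takes the integer degree to determine the parity, and this is the step that fails.
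\end{remark}

\subsection{A sphere and a torus}

In $\C P^1\times\C P^1$, let $L_1$ be the graph of the antipodal map, and let $L_2=C_1\times C_2$. They meet transversally in two points. Let $U$ be a plumbing neighbourhood of their union, with a Liouville form that vanishes on both; see \cite{Ab}. All strips in $U$ have area zero, so $HF_U(\bL_1,\bL_2)$ has dimension $2$ for every $\rho_2$.

The space $\T_{L_1}$ is a single point, which is therefore an isolated point of \eqref{eq:fibre}. But $W_{L_1}=0$, because $L_1$ has minimal Maslov number $4$, while $W_{L_2}$ is not identically zero. This proves part (3).

\subsection{A Dehn twist of the Chekanov torus}

Use affine coordinates $z_1,z_2$ on $\C P^1\times\C P^1$. The monotone Chekanov torus is
\[
L=\{|z_1|=|z_2|,\ z_1z_2\in\gamma\},
\]
where $\gamma$ bounds a disk of suitable area in $\C^*$. Its potential is $v+(1+w)^2/(vw)$, where $w$ is the holonomy along a circle over a point of $\gamma$, and $v$ is a complementary coordinate \cite[Section~5.4]{Au}. Choose $\gamma$ to cross the positive real axis transversally at two points. Then $L$ meets the Lagrangian sphere $S=\{z_2=\bar z_1\}$ cleanly along two such circles.

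Let $U$ be a plumbing neighbourhood of $L\cup S$, with a Liouville form that vanishes on both. Write $\bL_\rho=(L,\rho)$. Strips in $U$ have area zero, so $HF_U(S,\bL_\rho)$ is the sum of the local Floer cohomologies of the two circles. By the clean intersection formula \cite{Po}, each of these is the cohomology of a circle with coefficients in a local system of holonomy $\pm w$. The sum therefore vanishes for $w\neq\pm1$. It is non-zero along at least one of the curves $\{w=1\}$ and $\{w=-1\}$; call such a curve $\Gamma$.

Put $L_1=L$ and $L_2=\tau_S(L)$, where $\tau_S$ is the Dehn twist, supported in $U$. Identify local systems using $\tau_S$, so that $W_{L_2}=W_{L_1}$. We use Seidel's exact triangle \cite[Section~17]{Se08}
\[
HF_U(S,\bL_\rho)\otimes S\to\bL_\rho\to\tau_S\bL_\rho .
\]
For $w\ne\pm1$ it gives $\bL_\rho\cong\tau_S\bL_\rho$, so the diagonal is a component of $\cZ$. For distinct $\rho,\rho'\in\Gamma$ we have $HF_U(\bL_\rho,\bL_{\rho'})=0$. The triangle then gives, up to shift,
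\[
HF_U(\bL_\rho,\tau_S\bL_{\rho'})\cong HF_U(\bL_\rho,S)\otimes HF_U(S,\bL_{\rho'})\neq0 .
\]
The potential is not constant on $\Gamma$, so \eqref{eq:wc} fails at a general point of $\Gamma\times\Gamma$. This proves part (4).

\end{document}
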